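\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\FE}{\mathrm{FE}}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\Bsp}{\mathbf{B}_{n}^{\mathfrak{sp}_{2n}}(\nu)_{\mu}^{\lambda}}
\newcommand{\Binf}{\mathbf{B}_{\infty}(\nu)_{\mu}^{\lambda}}
\newcommand{\Bp}{\mathbf{B}_{n}^{(+)}(\xi)_{\zeta}^{\lambda}}
\newcommand{\Bm}{\mathbf{B}_{n}^{(-)}(\eta)_{\zeta}^{\mu}}

\begin{document}

\title[A short proof of Hiroshima's theorem]
{A short proof of Hiroshima's theorem on the branching rule of types $B_{n}$, $C_{n}$, and $D_{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

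\begin{abstract}
Hiroshima explained the stable formula for tensor product multiplicities of types $B_n$, $C_n$, and $D_n$ by an explicit map from a Littlewood--Richardson (LR) crystal of type $C_n$ to pairs of tableaux in LR crystals of type $A_{n-1}$. We give a short proof of his theorem, for the same map and in the whole stable region. A column is encoded by a lattice path, on which splitting acts as Pitman's transformation. The analysis of tableau configurations is then replaced by an elementary equivalence between two inequalities for running maxima and minima. We also reprove that the LR crystals of the three types coincide in the stable region.
\end{abstract}

\maketitle

\section{Introduction}

Crystal bases turn the decomposition of a tensor product into a count of tableaux. Let $\mathfrak g$ be one of $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$, and $\mathfrak{so}_{2n}$, and let $\mathcal P_n$ be the set of partitions $\lambda$ of length $l(\lambda)\le n$. For $\lambda,\mu,\nu\in\mathcal P_n$, write $d_{\mu\nu}^{\lambda}$ for the multiplicity of the irreducible $U_q(\mathfrak g)$-module $V_q(\lambda)$ in $V_q(\mu)\otimes V_q(\nu)$. By Nakashima's generalized Littlewood--Richardson (LR) rule~\cite{N}, it counts a set of Kashiwara--Nakashima (KN) tableaux~\cite{KN}, called the LR crystal. In the \emph{stable region} $l(\mu)+l(\nu)\le n$, it is also given by the Newell--Littlewood formula (see \cite{Kin,Koi})
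\begin{equation}\label{eq:NL}
d_{\mu\nu}^{\lambda}=\sum_{\xi,\zeta,\eta\in\mathcal P_n}
c_{\xi\zeta}^{\lambda}\,c_{\zeta\eta}^{\mu}\,c_{\eta\xi}^{\nu},
\end{equation}
whose factors are ordinary LR coefficients.

Hiroshima~\cite{Hir} connected the two descriptions. By iterating De Concini's splitting of a symplectic column~\cite{DeC}, he constructed a map from the LR crystal of type $C_n$ to pairs of tableaux counted by $c_{\xi\zeta}^{\lambda}c_{\zeta\eta}^{\mu}$, with fibers of size $c_{\eta\xi}^{\nu}$. He also proved, on a suggestion of Kwon, that the LR crystals of types $B_n$, $C_n$, and $D_n$ agree in the stable region. His paper has about ninety pages, most of which follow individual entries through the splittings, first for the map and then for its inverse.

We prove both theorems, taking only definitions from \cite{Hir}. There are two simplifications. First, we replace a column by a lattice path. Splitting then has a closed formula, and a single chain of equivalences (Lemma~\ref{lem:two}) controls the rows of the tableau, for barred and unbarred letters and in both directions. Second, we work over an infinite alphabet, where the inverse map always exists. The rank enters only through a bound on the entries (Lemma~\ref{lem:row}), and the same bound handles types $B_n$ and $D_n$. The only results quoted in the proofs are three textbook facts about ordinary Young tableaux. In particular, \eqref{eq:NL} is not assumed; it follows from the two theorems and Nakashima's rule.

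Several ingredients have earlier sources. The description of KN tableaux by split columns (Lemma~\ref{lem:KN}(2)) and the criterion for a column to split are due to Sheats~\cite{She}; see also Lecouvey~\cite{Lec}, who treats infinite rank in \cite{Lec2}. The carrier in Section~\ref{sec:column} is that of the box-ball system~\cite{TS,TM}. Formula~\eqref{eq:pitman} is a version of its description by Pitman's transformation~\cite{Pit}, given by Croydon, Kato, Sasada, and Tsujimoto~\cite{CKST}. Interchanging the addition and the removal of strips by a local rule is the method of Fomin~\cite{Fom}, and Kwon~\cite{Kwo1} commutes columns past dual columns in crystals of infinite rank. We prove what we need of these ideas. Kwon~\cite{Kwo2,Kwo3} has also related classical crystals to type $A$ through his spinor model; his maps are different, and his stable tensor product formula has a different form from \eqref{eq:NL}.

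Section~\ref{sec:SP} fixes notation, and Section~\ref{sec:column} contains three lemmas on columns. In Section~\ref{sec:main1} we state the theorem for type $C_n$ and reduce it to two propositions, whose proofs occupy Sections~\ref{sec:Phi} and~\ref{sec:row}. The orthogonal types are treated in Section~\ref{sec:main2}.

\section{Crystals of $C_n$-type}\label{sec:SP}

\subsection{Tableaux and LR crystals}

A partition is a weakly decreasing sequence of integers that is eventually zero. We use the infinite alphabet
\[
\mathscr C=\{1\prec2\prec3\prec\cdots\prec\bar3\prec\bar2\prec\bar1\}
\]
and its subset $\mathscr C_n=\{1,\dots,n,\bar n,\dots,\bar1\}$. Let $\SST(\nu)$ be the set of semistandard tableaux of shape $\nu$ over $\mathscr C$. Rows are numbered from the top.

\begin{df}[\cite{KN}]\label{df:KN}
The set $\KN(\nu)$ of \emph{KN-admissible} tableaux consists of the $T\in\SST(\nu)$ with the following properties.
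\begin{itemize}
\item[(C1)] If a column of length $N$ has $a$ in row $p$ and $\bar a$ in row $q$, then $(q-p)+a>N$.
\item[(C2)] Let $a\le b$ and $p\le q<r\le s$. Suppose that, of two adjacent columns, the left one has $a$ in row $p$, the right one has $\bar a$ in row $s$, and one of the two has both $b$ in row $q$ and $\bar b$ in row $r$. Then $(q-p)+(s-r)<b-a$.
\end{itemize}
\end{df}

This is the usual form of the conditions, labeled (C1$'$) and (C2$'$) in \cite{Hir}. They do not involve $n$. For $\nu\in\mathcal P_n$, the tableaux in $\KN(\nu)$ with entries in $\mathscr C_n$ form the $U_q(\mathfrak{sp}_{2n})$-crystal of highest weight $\nu$.

The far-eastern reading $\FE(T)$ of a tableau, possibly skew, lists the columns from right to left, each from top to bottom. A letter $k$ acts on integer sequences by adding the unit vector $\epsilon_k$, and $\bar k$ acts by subtracting it. We write
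\[
\alpha\xrightarrow{\,w\,}\beta
\]
if the letters of the word $w$, applied from left to right, lead from $\alpha$ to $\beta$ and all sequences visited, including $\alpha$ and $\beta$, are partitions. The word $w$ is then called \emph{smooth} on $\alpha$.

\begin{df}
For partitions in $\mathcal P_n$, put
\begin{align*}
\Binf&=\{T\in\KN(\nu)\mid \mu\xrightarrow{\FE(T)}\lambda\},\\
\Bsp&=\{T\in\Binf\mid T\text{ has entries in }\mathscr C_n\},\\
\Bp&=\{U\in\SST(\xi)\mid U\text{ has entries in }\{1,\dots,n\},\ \zeta\xrightarrow{\FE(U)}\lambda\},\\
\Bm&=\{V\in\SST(\eta)\mid V\text{ has entries in }\{\bar n,\dots,\bar1\},\ \mu\xrightarrow{\FE(V)}\zeta\}.
\end{align*}
\end{df}

The second set is the LR crystal of type $C_n$. Its cardinality is $d_{\mu\nu}^{\lambda}$ by \cite{N}.

\subsection{Facts from type $A$}

Let $\Rect$ denote rectification by jeu de taquin. We use the following standard results.
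\begin{itemize}
\item[(A1)] $|\Bp|=c_{\xi\zeta}^{\lambda}$. This is the LR rule for $\mathfrak{gl}_n$ in the form of \cite{N}.
\item[(A2)] A given semistandard tableau of shape $\eta$ is the rectification of exactly $c_{\eta\xi}^{\nu}$ semistandard tableaux of shape $\nu/\xi$ \cite[\S5.1]{F}. Both numbers are zero if $\xi\not\subseteq\nu$.
\item[(A3)] For a skew semistandard tableau $W$, the reversals of $\FE(W)$ and $\FE(\Rect(W))$ are Knuth equivalent, and Knuth equivalence preserves the property of being a reverse lattice word \cite[Chapter~2 and \S5.2]{F}.
\end{itemize}
They apply to barred letters as follows.

\begin{lem}\label{lem:A}
Let $\mu,\zeta,\eta\in\mathcal P_n$.
\begin{itemize}
\item[(1)] For a skew semistandard tableau $W$ with entries in $\{\bar n,\dots,\bar1\}$, we have $\mu\xrightarrow{\FE(W)}\zeta$ if and only if $\mu\xrightarrow{\FE(\Rect(W))}\zeta$.
\item[(2)] $|\Bm|=c_{\zeta\eta}^{\mu}$.
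\end{itemize}
\end{lem}

\begin{proof}
Fix $t\ge\max(\mu_1,\zeta_1)$ and put $\alpha^\vee=(t-\alpha_n,\dots,t-\alpha_1)$. Let $w\mapsto w^\vee$ be the order-preserving substitution $\bar k\mapsto n+1-k$. Then $\mu\xrightarrow{w}\zeta$ is equivalent to $\mu^\vee\xrightarrow{w^\vee}\zeta^\vee$, which says that $1^{\mu^\vee_1}\cdots n^{\mu^\vee_n}w^\vee$ is a lattice word of content $\zeta^\vee$. So (1) follows from (A3). By (A1), the cardinality in (2) is $c_{\eta\mu^\vee}^{\zeta^\vee}$. This equals $c_{\zeta\eta}^{\mu}$, because $\mathrm{Hom}(V_\zeta^*,V_\eta\otimes V_\mu^*)\cong\mathrm{Hom}(V_\mu,V_\zeta\otimes V_\eta)$ for irreducible $GL_n$-modules.
\end{proof}

\section{$C_n$-columns}\label{sec:column}

A column over $\mathscr C$ is a pair $(I,J)$ of finite sets of positive integers, its entries being the $i\in I$ and the $\bar j$ with $j\in J$. Its reading is written $I\overline J$, where the words $I$ and $\overline J$ increase with respect to $\prec$. A positive integer $k$, called a \emph{slot}, is \emph{full} if $k\in I\cap J$ and \emph{empty} if $k\notin I\cup J$.

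We identify a set $I$ with its counting function $I(k)=|I\cap\{1,\dots,k\}|$ on $\mathbb Z_{\ge0}$. Inequalities such as $B\le A+d$ are pointwise inequalities of functions. The \emph{path} of $(I,J)$ is
\[
h_{I,J}(k)=k-I(k)-J(k).
\]
It starts at $0$, falls by one at each full slot, rises by one at each empty slot, and is level elsewhere. In a column of length $N$, the entry $k$ lies in row $I(k)$ and the entry $\bar k$ in row $N+1-J(k)$. Thus (C1) says that $h_{I,J}(a)\ge0$ at every full slot $a$, or equivalently that $h_{I,J}\ge0$. We call such a column \emph{admissible}.

\begin{df}[\cite{DeC,Lec}]\label{df:phi}
Take the full slots $l$ of $(I,J)$ in decreasing order, and assign to each the largest empty slot $l^*<l$ of $(I,J)$ not yet assigned. If this is possible, define $\phi(I,J)=(I^*,J^*)$ by replacing each $l$ with $l^*$ in both sets.
\end{df}

The map $\phi$ preserves $|I|$ and $|J|$, and it treats the two sets symmetrically. It can be computed by a \emph{carrier}, which starts with no load beyond all nonempty slots and visits the slots in decreasing order. At a full slot it picks up the pair of entries and leaves the slot empty. At an empty slot, if it holds any pairs, it puts one down and leaves the slot full. Otherwise it is idle. If pairs are put down in the order in which they were picked up, the pair from $l$ lands at $l^*$. Hence $\phi(I,J)$ is defined exactly when the carrier finishes with no load, and it is then the column left behind.

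A carrier with the same rules may also start with no load at slot $1$ and move upward. It always loses its whole load, since all large slots are empty. Reversing time interchanges picking up with putting down, and turns an idle step into a legal idle step. So the two carriers undo each other, and
\begin{equation}\label{eq:bij}
\phi\text{ is a bijection from its domain onto the set of all columns over }\mathscr C.
\end{equation}

For a path $h$, put $h^{\min}(k)=\min_{l\ge k}h(l)$ and $h^{\max}(k)=\max_{0\le l\le k}h(l)$.

\begin{lem}\label{lem:pitman}
The domain of $\phi$ is the set of admissible columns. If $\phi(I,J)=(I^*,J^*)$, then $I\le I^*$, $J\le J^*$, and
\begin{equation}\label{eq:pitman}
h_{I,J}^{\min}=h_{I^*,J}=h_{I,J^*}=h_{I^*,J^*}^{\max}.
\end{equation}
\end{lem}

\begin{proof}
Let $L(k)\ge0$ be the number of pairs held by the downward carrier after it has visited all slots greater than $k$, and put $M=h_{I,J}-L$. By the rules, $M(k)=M(k-1)$ unless the carrier passes an empty slot $k$ with no load. In that case $M(k)=M(k-1)+1$ and $L(k)=L(k-1)=0$. So $M$ is weakly increasing, its maximal intervals of constancy are finite, and $L$ vanishes at both ends of each of them, except possibly at the left end of the first.

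Since $h_{I,J}=M+L$, it follows that $h_{I,J}^{\min}=M$. In particular $\min h_{I,J}=M(0)=-L(0)$, which proves the first assertion. Now let $L(0)=0$. Exactly $L(k)$ pairs move from slots greater than $k$ to slots at most $k$, so $I^*=I+L$ and $J^*=J+L$. Therefore $h_{I^*,J}=h_{I,J^*}=M$ and $h_{I^*,J^*}=M-L$. The last equation gives $h_{I^*,J^*}^{\max}=M$.
\end{proof}

The next lemma is the main step. It compares two sets that are paired in succession with a third.

\begin{lem}\label{lem:two}
Suppose that $\phi(A,J)=(A',J')$, and let $B$ be a finite set of positive integers.
\begin{itemize}
\item[(1)] If $B\le A$, then $(B,J')$ is admissible.
\item[(2)] If $\phi(B,J')=(B',J'')$, then for every integer $d$,
\[
B\le A+d\iff B'\le A'+d.
\]
\end{itemize}
\end{lem}

\begin{proof}
If $B\le A$, then $h_{B,J'}\ge h_{A,J'}=h_{A,J}^{\min}\ge0$, which is (1). For (2), put $g=h_{A',J'}$ and $h=h_{B,J'}$. By \eqref{eq:pitman}, $g^{\max}=h_{A,J'}$ and $h^{\min}=h_{B',J'}$. Hence
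\[
B\le A+d\iff g^{\max}\le h+d\iff g\le h^{\min}+d\iff B'\le A'+d,
\]
because both middle conditions say that $g(k)\le h(l)+d$ for all $k\le l$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $\phi(I,J)=(I^*,J^*)$ and $\alpha,\beta$ are partitions, then
\[
\alpha\xrightarrow{\,I\overline J\,}\beta\iff\alpha\xrightarrow{\,\overline{J^*}I^*\,}\beta .
\]
\end{lem}

\begin{proof}
Write $\epsilon_K=\sum_{k\in K}\epsilon_k$. As $\epsilon_I-\epsilon_J=\epsilon_{I^*}-\epsilon_{J^*}$, we may assume that this vector is $\beta-\alpha$. Put
\[
\gamma=\alpha+\epsilon_I=\beta+\epsilon_J,\qquad
\delta=\alpha-\epsilon_{J^*}=\beta-\epsilon_{I^*}.
\]
If one of the four words $I$, $\overline J$, $\overline{J^*}$, $I^*$ leads from a partition to a partition, then it is smooth. Indeed, each intermediate sequence agrees with the larger partition up to some index and with the smaller one afterwards. So it suffices to show that $\gamma$ is weakly decreasing if and only if $\delta$ is. From the two expressions for each of them,
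\begin{align*}
\gamma_k<\gamma_{k+1}&\iff\alpha_k=\alpha_{k+1},\text{ and $k$ is empty and $k+1$ full in }(I,J),\\
\delta_k<\delta_{k+1}&\iff\alpha_k=\alpha_{k+1},\text{ and $k$ is full and $k+1$ empty in }(I^*,J^*).
\end{align*}
The downward carrier turns the first pattern of slots into the second, and the upward carrier turns the second into the first.
\end{proof}

\section{Main Theorem I}\label{sec:main1}

Fix a partition $\nu$ with $m$ columns. Let $\mathcal F(\nu)$ be the set of fillings of $\nu$ over $\mathscr C$ whose columns increase strictly, with no condition on the rows. We denote the columns of a filling, from left to right, by $(I_1,J_1),\dots,(I_m,J_m)$.

\begin{df}[\cite{Hir}]\label{df:Phi}
For $1\le x\le y\le m$, the partial map $\phi^{(x,y)}$ on $\mathcal F(\nu)$ is defined when $(I_y,J_x)$ is admissible, and replaces these two sets by the components of $\phi(I_y,J_x)$. Put
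\[
\Phi^{(x)}=\phi^{(x,m)}\circ\cdots\circ\phi^{(x,x)},\qquad
\Phi=\Phi^{(1)}\circ\cdots\circ\Phi^{(m)}.
\]
\end{df}

The unbarred entries of $S\in\SST(\nu)$ form a tableau $S^{(+)}$ of some shape $\xi$, and the barred entries form a skew tableau $S^{(-)}$ of shape $\nu/\xi$.

\begin{thm}[{\cite[Theorem~4.1]{Hir}}]\label{thm:main1}
Let $\lambda,\mu,\nu\in\mathcal P_n$. For each $T\in\Bsp$, the filling $\Phi(T)$ is defined and semistandard, and $\pi(T)=\bigl(\Phi(T)^{(+)},\Rect(\Phi(T)^{(-)})\bigr)$ gives a map
\begin{equation}\label{eq:main}
\pi:\Bsp\longrightarrow\coprod_{\xi,\zeta,\eta\in\mathcal P_n}\Bp\times\Bm .
\end{equation}
If $l(\mu)+l(\nu)\le n$, then each element of the piece indexed by $(\xi,\zeta,\eta)$ has exactly $c_{\eta\xi}^{\nu}$ preimages. Thus $\pi$ is a surjection onto the union of the pieces with $c_{\eta\xi}^{\nu}\ne0$, and it identifies that union with $\Bsp/{\sim}$, where $T\sim T'$ means $\pi(T)=\pi(T')$.
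\end{thm}

\begin{rem}
The restriction $c_{\eta\xi}^{\nu}\ne0$ is left implicit in the statement in \cite{Hir}. It is needed, since the unrestricted union does not depend on $\nu$. Counting by means of (A1) and Lemma~\ref{lem:A}(2), we obtain \eqref{eq:NL} for type $C_n$.
\end{rem}

\begin{ex}
We use a tableau from \cite{Hir}. Let $\mu=(3,3)$ and $\lambda=(3,3,1)$, and let $T$ have the columns $23\bar4\bar3$, $34$, and $\bar2$. Only $\phi^{(1,1)}$ and $\phi^{(1,2)}$ change any entry. Viewed as interchanges $I\overline J\mapsto\overline{J^*}I^*$, they act by
\[
\FE(T)=\bar2\cdot34\cdot23\cdot\bar4\bar3
\ \longmapsto\ \bar2\cdot34\cdot\bar4\bar1\cdot12
\ \longmapsto\ \bar2\cdot\bar2\bar1\cdot23\cdot12 .
\]
All three words lead smoothly from $\mu$ to $\lambda$, the last one through $\zeta=(2,1)$. The columns of $\Phi(T)$ are $12\bar2\bar1$, $23$, and $\bar2$.
\end{ex}

The theorem rests on two propositions, of which only the second involves $n$.

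\begin{prp}\label{prp:bij}
For every partition $\nu$, the map $\Phi$ restricts to a bijection $\KN(\nu)\to\SST(\nu)$. If $T\in\KN(\nu)$ and $S=\Phi(T)$, then for all partitions $\mu$ and $\lambda$,
\begin{equation}\label{eq:smooth}
\mu\xrightarrow{\FE(T)}\lambda\iff\mu\xrightarrow{\FE(S^{(-)})\,\FE(S^{(+)})}\lambda .
\end{equation}
\end{prp}

\begin{prp}\label{prp:stable}
If $l(\mu)+l(\nu)\le n$, then $\Bsp=\Binf$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prp:bij}, $\Phi$ maps $\Binf$ bijectively onto the set $\mathcal S$ of those $S\in\SST(\nu)$ for which
\[
\mu\xrightarrow{\FE(S^{(-)})}\zeta\xrightarrow{\FE(S^{(+)})}\lambda
\]
for some partition $\zeta$. In such a tableau, an entry $\bar k$ forces $\mu_k>0$ and an entry $k$ forces $\lambda_k>0$. So the entries lie in $\mathscr C_n$, and $\zeta$ and the shapes of $S^{(+)}$ and $\Rect(S^{(-)})$ lie in $\mathcal P_n$. By Lemma~\ref{lem:A}(1), a tableau $S\in\SST(\nu)$ therefore belongs to $\mathcal S$ if and only if $(S^{(+)},\Rect(S^{(-)}))$ belongs to the union in \eqref{eq:main}. This proves the first assertion.

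Now fix $(U,V)\in\Bp\times\Bm$. Every unbarred letter precedes every barred letter. So choosing $S\in\mathcal S$ over $(U,V)$ amounts to choosing a semistandard tableau of shape $\nu/\xi$ with rectification $V$. By (A2), there are $c_{\eta\xi}^{\nu}$ choices. In the stable region, all the corresponding tableaux $\Phi^{-1}(S)$ lie in $\Bsp$ by Proposition~\ref{prp:stable}.
\end{proof}

\section{Properties of $\Phi$}\label{sec:Phi}

We first express the conditions on adjacent columns by counting functions. Part~(2) below is Sheats's criterion~\cite{She} (see \cite[Proposition~2.3.3]{Lec}), which has a short proof in terms of paths.

\begin{lem}\label{lem:KN}
Consider a filling with left column $(I,J)$ of length $N$ and right column $(P,Q)$ of length $N-d$, where $d\ge0$.
\begin{itemize}
\item[(1)] It is semistandard if and only if $P\le I$ and $J\le Q+d$.
\item[(2)] It is KN-admissible if and only if both columns are admissible and
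\[
P^*\le I,\qquad J^*\le Q+d,
\]
where $\phi(I,J)=(I^*,J^*)$ and $\phi(P,Q)=(P^*,Q^*)$.
\end{itemize}
\end{lem}

\begin{proof}
The rows increase weakly if and only if, for each letter $z$, the left column has at least as many entries $\preceq z$ as the right one. For $z=k$ this reads $I(k)\ge P(k)$, and for $z=\overline{k+1}$ it reads $N-J(k)\ge N-d-Q(k)$. This proves (1).

For (2) we need a fact about integer-valued functions $g\le h$ on $\mathbb Z_{\ge0}$ with steps in $\{-1,0,1\}$. Call $a$ a descent of $g$ if $g(a)<g(a-1)$.
\begin{itemize}
\item[$(*)$] We have $g\le h^{\min}$ if and only if $g(a)<h(b)$ for all descents $a$ of $g$ and $b$ of $h$ with $a\le b$.
\end{itemize}
Indeed, if $g\le h^{\min}$, then $g(a)<g(a-1)\le h(b)$. Otherwise choose $k\le l$ with $g(k)>h(l)$ and $l-k$ minimal. Then $k<l$, and minimality gives $g(k+1)\le h(l)<g(k)\le h(l-1)$. So $a=k+1$ and $b=l$ are descents with $a\le b$ and $g(a)=g(k)-1\ge h(b)$.

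Since $P\le P^*$ and $J\le J^*$, both sides of (2) imply that the filling is semistandard with admissible columns, and we assume this. In (C2), the restriction $p\le q<r\le s$ may be dropped. For $q<r$ always holds, and one of $q-p$ and $s-r$ is measured within a single column and so lies between $0$ and $b-a$. If the other is negative, the required inequality holds automatically.

Put $g=h_{I,Q}$. The letters $a$ in (C2) are the elements of $I\cap Q$, that is, the descents of $g$, and they have $p=I(a)$ and $s=N-d+1-Q(a)$. According to the column containing $b$ and $\bar b$, the rows $q$ and $r$ are as follows, and we choose $h$ as shown:
\[
\begin{array}{llll}
\text{right:}& q=P(b),& r=N-d+1-Q(b),& h=h_{P,Q};\\[2pt]
\text{left:}& q=I(b),& r=N+1-J(b),& h=h_{I,J}+d.
\end{array}
\]
In both cases the letters $b$ are the descents of $h$, we have $g\le h$ by (1), and
\[
(b-a)-(q-p)-(s-r)=h(b)-g(a).
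\]
By $(*)$ and \eqref{eq:pitman}, condition (C2) is thus equivalent to $h_{I,Q}\le h_{P^*,Q}$ together with $h_{I,Q}\le h_{I,J^*}+d$. These are the inequalities in (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:bij}]
By \eqref{eq:bij}, each $\phi^{(x,y)}$ is a bijection from its domain onto $\mathcal F(\nu)$, and hence so is $\Phi$. For the first assertion it therefore suffices to prove (I) and (II) below.

Let $d_x$ be the length of column $x$ minus that of column $x+1$. In the computation of $\Phi(T)$, write the step $\phi^{(x,y)}$ as
\[
\phi(I_{x,y},J_{x,y})=(I_{x-1,y},J_{x,y+1})\qquad(1\le x\le y\le m).
\]
Then column $x$ of $T$ is $(I_{x,x},J_{x,x})$, and column $x$ of $\Phi(T)$ is $(I_{0,x},J_{x,m+1})$. Apply Lemma~\ref{lem:two}(2) to the steps $(x,y)$ and $(x,y+1)$. Apply it also, with the two arguments of $\phi$ interchanged, to the steps $(x+1,y)$ and $(x,y)$. Whenever the two steps concerned are defined, we get
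\begin{align}
I_{x,y+1}\le I_{x,y}&\iff I_{x-1,y+1}\le I_{x-1,y}&&(x\le y<m),\label{eq:I}\\
J_{x,y}\le J_{x+1,y}+d_x&\iff J_{x,y+1}\le J_{x+1,y+1}+d_x&&(x<y\le m).\label{eq:J}
\end{align}

\textbf{(I)} \emph{$\Phi$ is defined on every $T\in\KN(\nu)$.}
We use induction on the steps, in the order in which they are performed. The input of step $(x,x)$ is a column of $T$, so it is admissible. Consider a step $(x,y+1)$ with $x\le y$. Lemma~\ref{lem:KN}(2) gives $I_{y,y+1}\le I_{y,y}$. All steps with first index greater than $x$ have been performed, so we may use \eqref{eq:I} with first index $y,y-1,\dots,x+1$ to get $I_{x,y+1}\le I_{x,y}$. By Lemma~\ref{lem:two}(1), the input $(I_{x,y+1},J_{x,y+1})$ is admissible.

\textbf{(II)} \emph{If $\Phi(T)$ is defined, then $T\in\KN(\nu)$ if and only if $\Phi(T)\in\SST(\nu)$.}
The columns of $T$ are admissible, being the inputs of the steps $(x,x)$. By Lemma~\ref{lem:KN}(2), $T\in\KN(\nu)$ means that
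\[
I_{x,x+1}\le I_{x,x}\quad\text{and}\quad J_{x,x+1}\le J_{x+1,x+1}+d_x\qquad(1\le x<m).
\]
By repeated use of \eqref{eq:I} and \eqref{eq:J}, this is equivalent to
\[
I_{0,x+1}\le I_{0,x}\quad\text{and}\quad J_{x,m+1}\le J_{x+1,m+1}+d_x\qquad(1\le x<m).
\]
By Lemma~\ref{lem:KN}(1), these inequalities say that $\Phi(T)$ is semistandard.

\textbf{(III)} \emph{Proof of \eqref{eq:smooth}.}
Start from $\FE(T)=I_m\overline{J_m}\cdots I_1\overline{J_1}$, and let each step $\phi^{(x,y)}$ replace the current factor $I_y\overline{J_x}$ by $\overline{J_x^*}I_y^*$. Thus $\Phi^{(x)}$ moves the $x$-th barred block to the left past the unbarred blocks numbered $x,x+1,\dots,m$, and the two blocks in each step are adjacent. The final word is $\FE(S^{(-)})\,\FE(S^{(+)})$. By Lemma~\ref{lem:smooth}, no step changes whether the word leads smoothly from $\mu$ to $\lambda$.
\end{proof}

\section{Proof of Proposition~\ref{prp:stable}}\label{sec:row}

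\begin{lem}\label{lem:row}
Let $T$ be a semistandard tableau such that $\FE(T)$ is smooth on $\mu$. If $k$ or $\bar k$ occurs in row $i$ of $T$, then $k\le l(\mu)+i$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k\le l(\mu)+1$ being trivial. Let $k>l(\mu)+1$, and let $z$ be the entry in question. The $k$-th coordinate of the current sequence is nonzero just before or just after $z$ is read. So the $(k-1)$-st coordinate, which $z$ does not change, is positive. As $\mu_{k-1}=0$, some entry $k-1$ was read before $z$. It lies in the column of $z$ or further right, and $k-1\prec z$, so it lies in a row above row $i$. By induction, $k-1\le l(\mu)+i-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:stable}]
If $k$ or $\bar k$ is an entry of $T\in\Binf$, then $k\le l(\mu)+l(\nu)\le n$ by Lemma~\ref{lem:row}.
\end{proof}

\section{Main Theorem II}\label{sec:main2}

\subsection{LR crystals of types $B_n$ and $D_n$}

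We recall the definitions from \cite{KN,N} for the highest weight $\sum_i\nu_i\epsilon_i$ with $\nu\in\mathcal P_n$. In type $B_n$, the alphabet $\mathscr C_n$ gains a letter $0$ of weight zero with $n\prec0\prec\bar n$. It may be repeated in a column but not in a row. In type $D_n$, the letters $n$ and $\bar n$ are incomparable. They may alternate in a column but may not share a row. Otherwise semistandardness has its usual meaning.

The conditions for KN-admissibility, listed as (B1)--(B4) and (D1)--(D7) in \cite[Section~9]{Hir}, are of three kinds:
\begin{itemize}
\item[(a)] condition (C1), and condition (C2) for $b<n$;
\item[(b)] conditions on adjacent columns that apply only when two entries from $\{n,0,\bar n\}$ lie in different rows, namely (B3), (B4), and (D5)--(D7);
\item[(c)] in type $D_n$: if a column of length $n$ has $n$ (resp.\ $\bar n$) in row $i$, then $n-i$ is even (resp.\ odd).
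\end{itemize}
For $\mathfrak g=\mathfrak{so}_{2n+1}$ or $\mathfrak{so}_{2n}$, the LR crystal $\mathbf B_n^{\mathfrak g}(\nu)_\mu^\lambda$ consists of the KN-admissible tableaux of shape $\nu$ whose far-eastern reading leads from $\mu$ to $\lambda$ through dominant weights. In type $B_n$ these weights are partitions, and $0$ may be read only when the $n$-th coordinate is positive. In type $D_n$, dominance means $\alpha_1\ge\dots\ge\alpha_{n-1}\ge|\alpha_n|$. The cardinality of the LR crystal is $d_{\mu\nu}^{\lambda}$~\cite{N}. In \cite{Hir} the intermediate weights are required to be partitions in type $D_n$ as well; the proof below shows that this gives the same set in the stable region.

\subsection{Comparison with type $C_n$}

\begin{thm}[{\cite[Section~9]{Hir}}]\label{thm:main2}
Let $\lambda,\mu,\nu\in\mathcal P_n$ with $l(\mu)+l(\nu)\le n$. Then
\[
\mathbf B_n^{\mathfrak{so}_{2n+1}}(\nu)_\mu^\lambda=\Bsp=\mathbf B_n^{\mathfrak{so}_{2n}}(\nu)_\mu^\lambda .
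\]
\end{thm}

\begin{proof}
We may assume that $\nu\ne\emptyset$, so that $\mu_n=0$. Call a filling of $\nu$ \emph{plain} if it contains neither $0$ nor $\bar n$, and every $n$ lies in row $l(\nu)$, the bottom row.

Let $T$ belong to any of the three sets. We claim that $T$ is plain. The proof of Lemma~\ref{lem:row} uses only two facts: a weight $\alpha$ visited by the reading has $\alpha_{k-1}>0$ whenever $\alpha_k\ne0$, and no entry weakly southeast of an entry $z$ is $\prec z$. Both hold in all three types. Hence every $n$ and every $\bar n$ of $T$ lies in the bottom row. In types $B_n$ and $C_n$, an entry $z\in\{0,\bar n\}$ can be read only after some $n$. That $n$ would be weakly southeast of $z$, which contradicts $n\prec z$. In type $D_n$, if $\bar n$ occurs then so does $n$, because $\lambda_n\ge0=\mu_n$. The two would share the bottom row, which is forbidden. This proves the claim.

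For a plain filling, the three definitions coincide. Semistandardness has the same meaning in each type. The case $b=n$ of (C2) and the conditions (b) never apply. Condition (c) holds, because a column of length $n$ can contain $n$ only in row $n$. Finally, the $n$-th coordinate never decreases during the reading, so the weights visited are dominant exactly when they are partitions.
\end{proof}

Consequently, Theorem~\ref{thm:main1} in the stable region and formula~\eqref{eq:NL} hold for types $B_n$ and $D_n$ as well.

\begin{thebibliography}{99}

\bibitem{CKST}
D. A. Croydon, T. Kato, M. Sasada, and S. Tsujimoto,
Dynamics of the box-ball system with random initial conditions via Pitman's transformation,
\textit{Mem. Amer. Math. Soc.} \textbf{283} (2023), no.~1398.

\bibitem{DeC}
C. De Concini,
Symplectic standard tableaux,
\textit{Adv. in Math.} \textbf{34} (1979), 1--27.

\bibitem{Fom}
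S. Fomin,
Schur operators and Knuth correspondences,
\textit{J. Combin. Theory Ser. A} \textbf{72} (1995), 277--292.

\bibitem{F}
W. Fulton,
``Young tableaux,''
London Math. Soc. Student Texts \textbf{35}, Cambridge Univ. Press, 1997.

\bibitem{Hir}
T. Hiroshima,
Crystal interpretation of a formula on the branching rule of types $B_n$, $C_n$, and $D_n$,
\textit{Math. J. Okayama Univ.} \textbf{62} (2020), 87--178. Numbering follows arXiv:1602.00181.

\bibitem{KN}
M. Kashiwara and T. Nakashima,
Crystal graphs for representations of the $q$-analogue of classical Lie algebras,
\textit{J. Algebra} \textbf{165} (1994), 295--345.

\bibitem{Kin}
R. C. King,
Modification rules and products of irreducible representations of the unitary, orthogonal, and symplectic groups,
\textit{J. Math. Phys.} \textbf{12} (1971), 1588--1598.

\bibitem{Koi}
K. Koike,
On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters,
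\textit{Adv. in Math.} \textbf{74} (1989), 57--86.

\bibitem{Kwo1}
J.-H. Kwon,
Crystal duality and Littlewood--Richardson rule of extremal weight crystals,
arXiv:0909.1126.

\bibitem{Kwo2}
J.-H. Kwon,
Combinatorial extension of stable branching rules for classical groups,
arXiv:1512.01877.

\bibitem{Kwo3}
J.-H. Kwon,
Lusztig data of Kashiwara--Nakashima tableaux in types $B$ and $C$,
arXiv:1610.02640.

\bibitem{Lec}
C. Lecouvey,
Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$,
\textit{J. Algebra} \textbf{247} (2002), 295--331.

\bibitem{Lec2}
C. Lecouvey,
Crystal bases and combinatorics of infinite rank quantum groups,
arXiv:math/0604636.

\bibitem{N}
T. Nakashima,
Crystal base and a generalization of the Littlewood--Richardson rule for the classical Lie algebras,
\textit{Comm. Math. Phys.} \textbf{154} (1993), 215--243.

\bibitem{Pit}
J. W. Pitman,
One-dimensional Brownian motion and the three-dimensional Bessel process,
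\textit{Adv. in Appl. Probab.} \textbf{7} (1975), 511--526.

\bibitem{She}
J. T. Sheats,
A symplectic jeu de taquin bijection between the tableaux of King and of De Concini,
\textit{Trans. Amer. Math. Soc.} \textbf{351} (1999), 3569--3607.

\bibitem{TM}
D. Takahashi and J. Matsukidaira,
Box and ball system with a carrier and ultradiscrete modified KdV equation,
\textit{J. Phys. A} \textbf{30} (1997), L733--L739.

\bibitem{TS}
D. Takahashi and J. Satsuma,
A soliton cellular automaton,
\textit{J. Phys. Soc. Japan} \textbf{59} (1990), 3514--3519.

\end{thebibliography}
\end{document}
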